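\documentclass[notitlepage,amsmath,amssymb,11pt,aps,prd,nofootinbib]{revtex4-1}
\usepackage{slashed}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\psib}{\bar\psi}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\ext}{ext}

\begin{document}

\title{Anomalous Dimensions and the Classification of Fermionic Fixed Points at Large \emph{N}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large-$N$ functional renormalisation group for $N$ Dirac fermions with arbitrary $U(N)$ invariant interactions. We drop the usual assumption that interactions depend only on pointlike bilinears. We prove that the inverse propagator is a polynomial at any fixed point which is quasi-local for all fields and has a positive kinetic term that survives the removal of the cutoff. The anomalous dimension is then one of $0,-2,-4,\ldots$, and vanishes in unitary theories. The same holds for $O(N)$ scalars. We show that every such fermionic fixed point with $\eta=0$ in $d\ge3$ is a Legendre transform with respect to finitely many local bilinears, and give its spectrum in odd dimensions. If all scaling dimensions are positive, the restriction to pointlike bilinears follows as a theorem. Only the free theory then remains in four dimensions, and 25 families in three. Exact fixed points with $\eta\neq0$ show that neither hypothesis can be omitted.
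\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

Critical points of self-interacting fermions describe chiral symmetry breaking and quantum phase transitions in Dirac materials, and give examples of non-perturbative renormalisability \cite{GN,Braun}. Functional renormalisation \cite{Wetterich} defines them as fixed points of an exact flow on the space of all quasi-local actions, without reference to a bare Lagrangian. A complete list of fixed points is usually out of reach. The limit of many flavours $N$ \cite{MZJ} is the natural place to look for one.

D'Attanasio and Morris solved the large-$N$ flow for scalar theories whose interactions are functionals of $\phi^2(x)$ \cite{DM}. Cresswell-Hogg and Litim recently obtained the fermionic counterpart \cite{CHL}. They showed that the form
\be\label{form}
\Gamma_k=\int_x\psib_i\slashed\partial\psi_i+F_k[J]\,,\qquad J^A=\psib_i\gamma^{(A)}\psi_i\,,
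\ee
is preserved by the flow if it holds at one scale. The anomalous dimension $\eta$ then vanishes, and the local potential approximation is exact. The Wilson-Fisher and Gross-Neveu fixed points have been constructed with their full momentum dependence \cite{Knorr,MaLee,PS}, and their conformal invariance has been established \cite{Cabrera,PS}.

Actions of the form \eqref{form} are special, because they exclude all interactions built from $\psib\slashed\partial\psi$, from the stress tensor, or from higher-spin currents. Little is known about general fixed points outside this class. Ref.~\cite{DM} concluded that the flow does not appear to close there. Ref.~\cite{CHL} proposed that leaving the class is necessary and sufficient for $\eta\ne0$ at infinite $N$. For scalars, Morris and Turner looked for fixed points with $\eta\neq0$ at second order in the derivative expansion \cite{MT}, and Percacci and Vacca recorded that none was known \cite{PV}. Knorr argued that regularity at vanishing field enforces $\eta=0$, starting from a flow which does not contribute to the kinetic term \cite{Knorr}. The familiar diagrammatic argument for $\eta=0$ does not settle the matter, since it presupposes a bare action with finitely many derivatives.

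The aim of this paper is to determine the large-$N$ fixed points without any ansatz for the interactions. We call a fixed point regular if it is quasi-local for all fields and has a positive kinetic term that survives as $k\to0$. Precise definitions are given below. Our results are as follows.
\begin{itemize}
\item[1.] At a regular fixed point, $\eta\in\{0,-2,-4,\ldots\}$.
\item[2.] A regular fixed point with $\eta=0$ in $d\geq 3$ is given by a closed formula, in terms of a finite-dimensional space of local bilinears and a marginal local functional.
\item[3.] If all its scaling dimensions are positive, it has the form \eqref{form}.
\end{itemize}
The third statement is a converse to the main result of \cite{CHL}. The form which is assumed there at an initial scale is forced at fixed points. We also construct exact fixed points with a continuously adjustable $\eta\ne0$, each violating one of the two regularity conditions.

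Some of our tools are well known. Bilocal fields go back to collective field theory \cite{JS}, and flows for bilocal singlets appear in \cite{LPW,MaLee}. The Legendre transform was used in \cite{DM,PS}. That Legendre transforms and marginal multi-trace terms \emph{produce} large-$N$ fixed points is familiar from holography \cite{Witten,GKPST}. What is new here is the proof that there are no other regular ones. It rests on an argument of Liouville type, which turns boundedness in field space into polynomial dependence on momenta.

The paper is organised as follows. Sec.~\ref{sec:RG} sets up the general flow (Sec.~\ref{sec:flow}), solves it (Sec.~\ref{sec:sol}), and proves the results on anomalous dimensions (Sec.~\ref{sec:eta}) and fixed points (Sec.~\ref{sec:class}). Sec.~\ref{sec:app} treats three and four dimensions, derivative interactions, fixed points with $\eta\ne0$, and scalar theories. We conclude in Sec.~\ref{sec:concl}. App.~\ref{app:poly} contains the proof of a lemma on higher vertices.

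\section{\bf Renormalisation Group}\label{sec:RG}

We work in $d\ge2$ euclidean dimensions, with hermitian Dirac matrices of size $d_\gamma$. We write $\int_q=\int d^dq/(2\pi)^d$ and $t=\ln k$. A dot denotes $\partial_t$, and field-independent terms in the action are dropped.

\subsection{Functional Flow for General Interactions}\label{sec:flow}

All $U(N)$ invariants are generated by contracting a $\psi$ with a $\psib$. The most general invariant action with conventional large-$N$ scaling is therefore
\be
\Gamma_k=N\,\cG_k[B]\,,\qquad B(x,y)=\frac1N\sum_i\psi_i(x)\psib_i(y)\,,
\ee
where $B$ is a matrix in Dirac space. We define the kernel $\Sigma_k[B]$ by
\be
\delta\cG_k=-\Tr\big(\Sigma_k[B]\,\delta B\big)\,.
\ee
It is the inverse propagator in the background $B$, and equals $\slashed\partial$ in the free theory.

The Hessian of $\Gamma_k$ consists of $\Sigma_k$ times the unit matrix in flavour space, and of terms whose open flavour indices are carried by fields. A trace containing a term of the second kind has no free flavour sum, and is of relative order $1/N$. This is the counting of \cite{DM,CHL}, and it does not require the two fields in $B$ to sit at the same point. The exact flow \cite{Wetterich} thus becomes
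\be\label{flow}
\partial_t\cG_k=-\Tr\big(G_k\dot R_k\big)\,,\qquad G_k=\big(\Sigma_k[B]+R_k\big)^{-1}\,.
\ee
We take \eqref{flow} as the definition of the theory at infinite $N$. We treat $B$ as an unconstrained commuting variable, as is done for $J$ in \cite{CHL}.

Kernels are represented by their Wigner transforms, $\Sigma(x,p)=\int_z e^{-ipz}\,\Sigma(x+\frac z2,x-\frac z2)$, so that $\Tr\Sigma B=\int_x\int_p\tr\Sigma(x,p)B(x,p)$. The $n$-th vertex is the $n$-th derivative of $\cG_k$ in an $x$-independent background. For each fermion pair it depends on a relative momentum $p_j$ and a total momentum $P_j$, with $\sum_jP_j=0$. The class \eqref{form} consists of the actions whose interaction vertices are independent of the $p_j$.

We use regulators of the form
\be\label{reg}
R_k(q)=\frac{i\slashed q}{q^2}\,\chi_k(q)\,,\qquad \chi_k(q)=k^{2-\eta}\,\chi(q^2/k^2)\,.
\ee
Here $\chi(y)$ is any smooth non-increasing function with $\chi(0)>0$ which vanishes for $y\ge1$. Throughout we assume
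\be\label{range}
1-d<\eta<2\,.
\ee
The lower bound says that the field dimension $(d-1+\eta)/2$ is positive. The upper bound ensures that $\dot\chi_k\ge0$. For $x$-independent $\Sigma$ we have
\be\label{G}
G_k=(\chi_k-i\slashed q\Sigma)^{-1}(-i\slashed q)\,,\qquad
G_k\dot R_kG_k=\dot\chi_k\,(\chi_k-i\slashed q\Sigma)^{-2}(-i\slashed q)\,.
\ee
Both expressions are smooth at $q=0$.

A fixed point with anomalous dimension $\eta$ is a solution of \eqref{flow} with
\be\label{fp}
\Sigma_k[B](x,p)=k^{1-\eta}\,\Sigma_1[\tilde B](kx,p/k)\,,\qquad \tilde B(x,q)=k^{1-\eta}B(x/k,kq)\,.
\ee
A tilde always denotes this rescaling to dimensionless variables.

\subsection{Exact Solutions at Large \emph{N}}\label{sec:sol}

We vary \eqref{flow} with respect to $B$ and use the symmetry of the second derivative of $\cG_k$. This gives the transport equation
\be\label{transport}
\partial_t\Sigma_k[B]+\frac{\delta\Sigma_k}{\delta B}\cdot\big(G_k\dot R_kG_k\big)=0\,.
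\ee
Its characteristics are the curves $B_k$ with
\be\label{char}
\dot B_k=G_k\dot R_kG_k\,.
\ee
By \eqref{transport}, $\Sigma$ is constant along them. The right-hand side of \eqref{char} then equals $-\dot G_k$, and we obtain two conservation laws,
\be\label{cons}
\Sigma_k[B_k]=\text{const}\,,\qquad B_k+G_k=\text{const}\,.
\ee
They have three consequences.

\begin{itemize}
\item[(i)] {\it General solution}\\
For any initial condition at $k=\Lambda$, and as long as characteristics do not cross,
\be\label{general}
\cG_k[B]=\ext_{\Sigma,B'}\Big\{\cG_\Lambda[B']-\Tr\Sigma(B-B')-\Tr\ln(\Sigma+R_k)+\Tr\ln(\Sigma+R_\Lambda)\Big\}\,,
\ee
where $\ext$ denotes the value at the stationary point. The stationarity conditions are \eqref{cons}, and the explicit $k$-dependence reproduces \eqref{flow}.

\item[(ii)] {\it Closure}\\
If $\Sigma_k[B]-i\slashed p$ takes values in a linear space of kernels at one scale, it does so at all scales. The flow therefore closes on any set of bilinears, with or without derivatives between the two fields.

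\item[(iii)] {\it Scaling operators}\\
The linearisation of \eqref{flow} is \eqref{transport} with the perturbation $O_k[B]$ in place of $\Sigma_k$. Its solutions are the functionals that are constant along characteristics. A solution with $O_k[B](x)=k^\Delta O_1[\tilde B](kx)$ is a scaling operator of dimension $\Delta$, with eigenvalue $\theta=\Delta-d$. By \eqref{fp} and \eqref{cons}, the Taylor coefficients of $\Sigma(x,p)$ of order $n$ in $p$ are scaling operators of dimension $1-\eta-n$, unless they vanish identically.
\end{itemize}

\subsection{Anomalous Dimensions}\label{sec:eta}

As in the local potential approximation, the fixed point equation has many solutions which become singular at a finite field. To exclude them we need only the simplest backgrounds. Let $\cX$ be the space of $x$-independent functions $B(q)$ that are compactly supported, covariant under rotations, real in the sense that $\gamma^0B(q)^\dagger\gamma^0=B(-q_0,\vec q\,)$, and of finite norm $\|B\|=\int_q|B(q)|$. Here $|\cdot|$ is the operator norm of a Dirac matrix. We write $\Sigma_0(p)=\Sigma_1[0](p)$ for the inverse propagator at $k=1$ and vanishing field.

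A real, euclidean invariant fixed point is called \emph{regular} if it has the following two properties.

\begin{itemize}
\item[(R1)] {\it Quasi-locality for all fields}\\
In every background $B\in\cX$, all vertices exist and obey the equations obtained by differentiating \eqref{flow}. They are smooth in the $p_j$, and in the $P_j$ near zero. The vertices and their momentum derivatives are real-analytic in $B$ and continuously differentiable in $(k,B)$, locally uniformly in the momenta. At $k=1$, each of them is bounded, for $P_j$ in some neighbourhood of zero, whenever $\|B\|$, the support of $B$, and the $p_j$ are bounded.

\item[(R2)] {\it Positive kinetic term}\\
For some $c>0$ and all $q$,
\be\label{R2}
\mathrm{Re}\,\big[\chi(q^2)-i\slashed q\,\Sigma_0(q)\big]\ \ge\ c\,(1+|q|)^{2-\eta}\,,
\ee
where $\mathrm{Re}$ denotes the hermitian part.
\end{itemize}

Condition (R1) says that the derivative expansion has no singularity at finite field. It places no restriction on the growth of vertices with the field, with the momenta, or with their order. For $\Sigma_0=i\slashed q\,z(q^2)+m(q^2)$, condition (R2) says that the regularised wave function factor is positive, and that $k^{-\eta}z(q^2/k^2)$ stays away from zero as $k\to0$ at fixed $q$. The latter holds whenever $\eta$ is the exponent of the physical propagator.

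\medskip\noindent{\bf Theorem 1.} {\it At a regular fixed point, $\Sigma_0$ is a polynomial of degree $1-\eta$, and $\eta\in\{0,-2,-4,\ldots\}$. In particular, $\eta=0$ for $d\le3$, and $\eta=0$ in any dimension if the unitarity bound $\eta\ge0$ holds.}

\medskip\noindent{\it Proof.} We follow the characteristic which starts from $B=0$ at $k=1$ towards the ultraviolet.

We first show that it exists for all $k\ge1$. Since $\chi_k\ge\chi_1$, the inequality \eqref{R2} also holds with $\chi_k$ in place of $\chi$. A matrix $M$ with $\mathrm{Re}\,M\ge a>0$ obeys $|M^{-1}|\le1/a$. Hence the propagator \eqref{G} built from $\Sigma_0$ satisfies
\be\label{Gbound}
|G_k(q)|\le c^{-1}|q|^{\eta-1}\,,\qquad k\ge1\,.
\ee
On a finite range of $k$, \eqref{char} is an ordinary differential equation in the Banach space of elements of $\cX$ supported in a fixed ball. By (R1) and \eqref{G}, its right-hand side is continuous in $k$ and Lipschitz in $B$ near any point where $\Sigma_k[B]=\Sigma_0$. A local solution therefore exists. By \eqref{cons} it is
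\be\label{Bk}
\Sigma_k[B_k]=\Sigma_0\,,\qquad B_k=G_1-G_k\,.
\ee
This expression has a limit in $\cX$ at every finite $k$, from which the solution can be restarted. It thus extends to all $k\ge1$.

Next, the curve is bounded in dimensionless variables. Indeed, $B_k(q)$ vanishes for $|q|\ge k$, and \eqref{Gbound} gives
\be\label{Bbound}
|\tilde B_k(q)|\le\frac2c\,|q|^{\eta-1}\,\theta(1-|q|)\,.
\ee
The right-hand side is independent of $k$, and integrable by \eqref{range}.

Finally, \eqref{fp} and \eqref{Bk} imply $\Sigma_0(p)=k^{1-\eta}\,\Sigma_1[\tilde B_k](p/k)$. We differentiate $n$ times and apply (R1) to the bounded set \eqref{Bbound}. This gives
\be\label{liouville}
|\partial_p^n\Sigma_0(p)|\le C_n\,k^{1-\eta-n}\qquad\text{for all } k\ge\max(1,|p|)\,.
\ee
Sending $k\to\infty$, we see that all derivatives of order $n>1-\eta$ vanish. Thus $-i\slashed p\,\Sigma_0$ is a polynomial of degree at most $2-\eta$. By \eqref{R2}, its degree equals $2-\eta$ and its leading term has a positive hermitian part. A homogeneous polynomial of odd degree changes sign under $p\to-p$, so $2-\eta$ is a positive even integer. \hfill$\Box$

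\subsection{Classification of Fixed Points}\label{sec:class}

We now take $\eta=0$ and $d\ge3$, and determine the interactions. As usual, the regulator is taken to have the matrix structure of the kinetic term, so that in a suitable normalisation $\Sigma_0=i\slashed p+m$ with a constant matrix $m$.

The curve \eqref{Bk} now has an endpoint. By \eqref{G}, \eqref{Bbound} and dominated convergence, $\tilde B_k$ converges in norm to
\be\label{Bstar}
B_*(q)=-i\slashed q\left(\frac1{q^2}-\frac1{q^2+\chi(q^2)}\right).
\ee
Since $\Sigma_1[\tilde B_k]=i\slashed p+m/k$, continuity gives $\Sigma_1[B_*]=i\slashed p$. It follows that $B_{*,k}(q)=k^{-1}B_*(q/k)$ is a characteristic which is at rest in dimensionless variables. We expand about it. By analyticity, this expansion determines the derivative expansion in every background in $\cX$.

\medskip\noindent{\bf Lemma.} {\it In the background $B_*$, every vertex is a polynomial in the relative momenta, with a degree bounded independently of the $P_j$. The range $\cU$ of the second vertex at $P=0$ is a finite-dimensional space of matrix-valued polynomials, spanned by homogeneous ones.}

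\medskip
The proof extends \eqref{liouville} to perturbations, and is given in App.~\ref{app:poly}. The space $\cU$ inherits rotational invariance and reality from the action. We choose a basis $u_A(p)$ of all matrix-valued polynomials, homogeneous of degrees $n_A$, such that the $u_a$ span $\cU$ and the $u_i$ span an invariant complement. The corresponding local bilinears are
\be
o^A(x)=-\int_q\tr\,u_A(q)\big[B(x,q)-B_{*,k}(q)\big]\,.
\ee
Since $B_*$ is odd in $q$, those with $n_A=0$ are simply the $J^A/N$.

We define the \emph{order} of a local monomial as its number of fields (here the $o^A$) plus its number of $x$-derivatives. By the Lemma,
\be\label{F}
\cG_k=-\Tr(i\slashed pB)+F_k[o]\,,\qquad F_k=\frac12\int_x\lambda_{ab}\,o^ao^b+(\text{order}\ge3)\,,
\ee
where $\lambda$ is invertible and each order contains finitely many terms. The inverse propagator is $\Sigma=i\slashed p+s_A(x)u_A(p)$, with $s_A=\delta F_k/\delta o^A$. We write $s_A=(\sigma_a,\tau_i)$.

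The flow becomes $\partial_tF_k=H_k[s]$, where $H_k[s]$ is the part of $-\Tr\dot R_k(i\slashed p+R_k+s_Au_A)^{-1}$ that is at least quadratic in $s$. The linear part cancels against the $k$-dependence of $B_{*,k}$. With the free regularised propagator $G_0=-i\slashed q/(q^2+\chi_k)$,
\be\label{H}
H_k[s]=\sum_{n\ge2}\frac{(-1)^n}{n}\Tr\,\partial_t\,(G_0\,s_Au_A)^n\,,
\ee
where $\partial_t$ acts on $G_0$ only. All loop integrals are finite and smooth in the external momenta.

A monomial $s_{A_1}\cdots s_{A_n}$ with $l$ derivatives has dimension $D=l+\sum_j(1-n_{A_j})$, and its coefficient in $H_k$ has the form $h\,k^{d-D}$. Let $\cA$ be the sum of the terms with $D=d$. Let $L_k$ be the sum of all others, with the coefficients replaced by $h\,k^{d-D}/(d-D)$. Then\footnote{The vertices of $L_k$ are smooth functions and not merely series. The terms with $D>d$ are summed by applying $-\int_k^\infty dk'/k'$ to the Taylor remainder of the vertex of $H_{k'}$, which decays at least as $1/k'$.}
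\be
H_k=\partial_tL_k+\cA\,.
\ee
Thus $L_k$ is the renormalised fermion loop and $\cA$ is its scale anomaly. Reversing all momenta in \eqref{H}, and using that $G_0$ is odd, shows that $h=0$ for odd $D$. Hence $\cA=0$ in odd dimensions.

\medskip\noindent{\bf Theorem 2.} {\it To all orders in fields and derivatives, every regular fixed point with $\eta=0$ in $d\ge3$ is given by}
\be\label{main}
F_k[o]=\ext_{\sigma,\tau,w}\left\{\int_x\big[\sigma_ao^a+\tau_i(o^i-w^i)\big]+L_k[\sigma,\tau]+W[\sigma,w]\right\},
\ee
{\it where}
\begin{itemize}
\item[(a)] {\it the quadratic non-derivative part of $L_k$ is non-degenerate on the finite-dimensional space $\cU$;}
\item[(b)] {\it $W$ is a $k$-independent sum of local terms of order at least three and dimension $d$, with $[\sigma_a]=1-n_a$ and $[w^i]=d-1+n_i$;}
\item[(c)] {\it $\cA[\sigma,\delta W/\delta w]=0$, which is automatic for odd $d$.}
\end{itemize}
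{\it Conversely, any such data $(\cU,W)$ solve the fixed point equation to all orders.}

\medskip\noindent{\it Proof.} Define $w^i=o^i+\delta L_k/\delta\tau_i$, evaluated at $s=\delta F_k/\delta o$. By \eqref{F}, $\tau$ starts at order two. At lowest order, $\sigma_a=\lambda_{ab}o^b$ and $w^i-o^i$ is linear in $\sigma$. The map $o\mapsto(\sigma,w)$ can therefore be inverted order by order. Each step involves finitely many terms, since only finitely many $\tau_i$ are non-zero at a given order. In the new variables, set
\be\label{Wdef}
W_k[\sigma,w]=F_k-L_k-\int_x\sigma_ao^a+\int_x\tau_i\frac{\delta L_k}{\delta\tau_i}\,.
\ee
Using $dF_k=\int_xs_A\,do^A+H_k\,dt$, we find
\be\label{dW}
dW_k=\int_x\left[\tau_i\,dw^i-\Big(o^a+\frac{\delta L_k}{\delta\sigma_a}\Big)d\sigma_a\right]+\cA[\sigma,\tau]\,dt\,.
\ee
Hence $\tau=\delta W_k/\delta w$ and $\partial_tW_k=\cA$. At a fixed point, a monomial of dimension $D$ in $W_k$ has a coefficient proportional to $k^{d-D}$. If $\mathcal D$ multiplies each monomial by its dimension, then $W\equiv W_1$ obeys
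\be\label{Weq}
(d-\mathcal D)\,W=\cA\big[\sigma,\delta W/\delta w\big]\,.
\ee

Write $W=W_0+W'$, where $W_0$ collects the terms of dimension $d$. Suppose that $W'\ne0$, and let $\omega$ be its lowest order. The functional $\cA[\sigma,\delta W_0/\delta w]$ has dimension $d$, because $\delta W_0/\delta w^i$ has the dimension $1-n_i$ of $\tau_i$. Moreover, $\cA$ starts at order three in $s$, because terms of order two have $D\le2<d$. Every term on the right of \eqref{Weq} which involves $W'$ therefore has order at least $\omega+1$. At order $\omega$, the part of \eqref{Weq} with dimension different from $d$ reads $(d-\mathcal D)W'=0$. This is a contradiction.

It follows that $W$ has dimension $d$. It is then independent of $k$, and \eqref{Weq} gives (c). Terms of order two in $W$ cannot contain $w$, since $\tau$ starts at order two. They cannot consist of $\sigma$ alone, since their dimension would be at most two. This proves (b). At order two, \eqref{Wdef} now says that the Hessian of $L_k$ on $\cU$ equals $-\lambda^{-1}$, which proves (a). Solving \eqref{Wdef} for $F_k$ gives \eqref{main}, and stationarity follows from \eqref{dW} and the definition of $w$.

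Conversely, (a) and (b) allow the stationarity conditions in \eqref{main} to be solved order by order. The result is scale covariant, and obeys $\partial_tF_k=\partial_tL_k=H_k$ by (c). \hfill$\Box$

\medskip
The same variables give the spectrum. Along characteristics, $s$ is constant and $\dot o^A=-\delta H_k/\delta s_A$, so that $\dot w^i=-\delta\cA/\delta\tau_i$. In odd dimensions both $\sigma$ and $w$ are therefore conserved. Every monomial in $\sigma$ and $w$ with $l$ derivatives is then a scaling operator, of dimension
\be\label{spectrum}
\Delta=l+\sum_{\sigma\ \text{factors}}(1-n_a)+\sum_{w\ \text{factors}}(d-1+n_i)\,.
\ee
Since $(\sigma,w)$ are coordinates, these monomials are complete among all series in local bilinears and their derivatives. The spectrum depends neither on $W$ nor on the regulator. For the Gross-Neveu fixed point, composite operators of both types were constructed in \cite{PS}.

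We can now derive the form \eqref{form}. In a unitary conformal theory, all local operators other than the identity have positive dimension. We impose this on all scaling operators, redundant or not.

\medskip\noindent{\bf Theorem 3.} {\it Let a regular fixed point in $d\ge3$ have $\eta\ge0$, and no field-dependent scaling operator with $\Delta\le0$. Then $\cU$ consists of constant matrices, and to all orders in fields and derivatives}
\be\label{rigid}
\Gamma_k=\int_x\psib_i\slashed\partial\psi_i+\ext_\sigma\left\{\int_x\sigma_aJ^a+NL_k[\sigma,0]+NW[\sigma]\right\},
\ee
{\it where $W$ is a local polynomial of dimension $d$, with $[\sigma_a]=1$, and $\cA[\sigma,0]=0$.}

\medskip\noindent{\it Proof.} Theorem 1 gives $\eta=0$, so Theorem 2 applies. Each $\sigma_a$ is a Taylor coefficient of $\Sigma(x,p)$. It is thus a scaling operator of dimension $1-n_a$, defined in all backgrounds, and it depends on the fields because $\lambda$ is invertible. Hence $n_a=0$. A monomial of order at least three which contains $w$ then has dimension at least $d+1$. Therefore $W=W[\sigma]$ and $\tau=0$, which gives \eqref{rigid} as an expansion about $B_*$.

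The vertices in the backgrounds $\alpha B_*$ are analytic in $\alpha$. Their $\alpha$-derivatives at $\alpha=1$ are higher vertices contracted with $B_*$. These vanish at every order in the $P_j$, because $J^a=0$ for $B=B_*$. The expansion about $B=0$ is therefore the same. \hfill$\Box$

\section{\bf Applications}\label{sec:app}

We now list the fixed points of Theorem 3 in three and four dimensions. We then discuss derivative interactions, show by examples that the hypotheses are needed, and extend Theorem 1 to scalars.

\subsection{Three Dimensions}\label{sec:3d}

For a constant matrix $X=\sigma_au_a$, the quadratic part of \eqref{H} gives
\be\label{L2}
L_k=\frac{C_d\,k^{d-2}}{d(d-2)}\int_x\tr(\gamma^\mu X\gamma^\mu X)+\ldots\,,\qquad
C_d=\int_q\frac{q^2\,\dot\chi_k}{(q^2+\chi_k)^3}\bigg|_{k=1}>0\,.
\ee
For $X\propto1$ this yields the four-fermion coupling $(2-d)/(2d_\gamma NC_d)$, and for $X\propto\gamma^\mu$ it yields $d/(2d_\gamma NC_d)$. Both agree with \cite{CHL}.

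Consider four-component spinors in $d=3$. After a sign change of $\psib$ in one block, each consists of two identical two-component spinors. The 16 bilinears form four scalars and four vectors, each labelled by a hermitian $2\times2$ matrix $T$. A real invariant space $\cU$ is specified by an $n_s$-dimensional subspace of these matrices for the scalars, and an $n_v$-dimensional one for the vectors. The form \eqref{L2} does not mix the two sectors, and is a non-zero multiple of $\tr T^2$ in each. Condition (a) therefore always holds, and there is no anomaly.

Denote the scalar and vector components of $\sigma$ by $\varphi$ and $A_\mu$. Up to total derivatives, the invariants of dimension three are
\be
\varphi\varphi\varphi\,,\quad \varphi A_\mu A_\mu\,,\quad \epsilon_{\mu\nu\rho}A_\mu\partial_\nu A_\rho\,,\quad \epsilon_{\mu\nu\rho}A_\mu A_\nu A_\rho\,,\quad \varphi\,\partial_\mu A_\mu\,.
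\ee
The solutions \eqref{rigid} thus form 25 families, labelled by $0\le n_s,n_v\le4$. Counting the choices of subspaces and the couplings in $W$, the number of real parameters is
\be
n_s(4-n_s)+n_v(4-n_v)+\binom{n_s+2}{3}+(n_s+1)\binom{n_v+1}{2}+\binom{n_v}{3}+n_sn_v\,.
\ee
We have not identified actions related by $U(2)$ rotations. The largest family has $n_s=n_v=4$ and 90 parameters. The family $(1,0)$ contains the line of fixed points with marginal six-fermion coupling found in \cite{CHLline}. Fixed points in several channels have been studied before in pointlike four-fermion truncations \cite{GGJ}. Theorem 3 shows that, under its hypotheses, no interaction of any order can add to the above list.

The Gross-Neveu fixed point, with $\cU$ spanned by the unit matrix and $W=0$, is regular. For constant $\sigma$ and $k=1$, the stationarity condition reads
\be
-\frac{\psib_i\psi_i}{N}=d_\gamma\,\sigma\int_q\left[\frac1{q^2}-\frac{q^2}{(q^2+\chi)^2+q^2\sigma^2}\right].
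\ee
The integral is positive and increases with $\sigma^2$. The right-hand side is therefore an analytic bijection of the real line with positive derivative, and the Legendre transform exists in all backgrounds. Condition (R2) holds because $\Sigma_0=i\slashed p$.

\subsection{Four Dimensions}

In $d=4$, the only fixed point obeying the hypotheses of Theorem 3 is the free theory. To show this, we compute the part of $\cA$ with two fields and two derivatives.

At order $P^2$, the integrand of the two-point loop in \eqref{H} has the form $\partial_tI_k(q)$ with $I_k(q)=k^{-4}I(q/k)$. This is the total derivative $-\partial_{q_\mu}(q_\mu I_k)$. The integral is a surface term, proportional to the angular average of the unregularised integrand. Expanding in $P$ gives
\be
\left\langle\frac{q_\mu(q+P)_\nu}{q^2(q+P)^2}\right\rangle\bigg|_{P^2}=-\frac{2P_\mu P_\nu+\delta_{\mu\nu}P^2}{12\,q^4}\,.
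\ee
For $X,Y\in\cU$, let $T^{\mu\nu}$ be the symmetric part of $\tr(\gamma^\mu X\gamma^\nu Y)$. The condition $\cA[\sigma,0]=0$ requires $2T^{\mu\nu}+\delta^{\mu\nu}T^{\rho\rho}=0$. Taking the trace gives $T^{\rho\rho}=0$, and hence $T^{\mu\nu}=0$. Since $\cU$ is real, we may choose $Y=\gamma^0X^\dagger\gamma^0$, for which $T^{00}=\tr XX^\dagger$. Thus $X=0$, and $\cU$ is trivial.

This covers all channels and all derivative couplings at once. It is a statement about fixed points and not about renormalisability, for which see \cite{CHL4d}.

\subsection{Derivative Interactions}

Ref.~\cite{CHL} conjectured that, between the free and the Gross-Neveu fixed point, the dimension of a $2n$-fermion monomial in $S=\psib_i\psi_i$ shifts by $2n-2d$, whatever its number of derivatives. We can now compute this shift. We take $d=3$, or continue the scalar channel to $2<d<4$, where $\cA=0$.

Formula \eqref{rigid} solves the flow for any $k$-independent $W$. The choice $W=\frac g2\int_x\sigma^2$ with $g>0$ gives the trajectory from the interacting to the free fixed point. A monomial with $n$ factors of $\sigma$ and $l$ derivatives solves the linearised flow along the entire trajectory, as also follows from \cite{PS}. In the ultraviolet its dimension is $n+l$. In the infrared, $gk^{2-d}\to\infty$ and $g\sigma\to-S/N$ order by order in dimensionless variables. The operator then becomes the same monomial in $S$, with dimension $n(d-1)+l$. The shift is
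\be\label{shift}
\Delta_{2n\rm F}=n(2-d)\,.
\ee
This proves the conjectured independence of $l$. The conjectured value is correct for $n=2$ only. For $n=d=3$, \eqref{shift} gives the shift $-3$ which makes the six-fermion coupling marginal \cite{CHLline}.

There are also regular fixed points which are not of the form \eqref{form}. Take $d=3$ and $W=0$, and let $\cU$ consist of the polynomials $i\gamma^\mu h_{\mu\nu}p_\nu$ with $h$ symmetric and traceless. With $v=hq$, the quadratic term in \eqref{H} contains
\be
\big\langle\tr(\slashed q\slashed v\slashed q\slashed v)\big\rangle=d_\gamma\big\langle2(q\cdot v)^2-q^2v^2\big\rangle=d_\gamma\,\frac{2-d}{d(d+2)}\,q^4\,h_{\mu\nu}h_{\mu\nu}\,.
\ee
It multiplies $\partial_t(q^2+\chi_k)^{-2}$, which has a fixed sign, so condition (a) holds. The interaction is a functional of the traceless stress tensor, which vanishes in every background in $\cX$. The vertices are therefore the same in all these backgrounds, $\Sigma=i\slashed p$, and the fixed point is regular. It is the Wilsonian counterpart of the spin-two double-trace theory of \cite{GKPST}.

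This fixed point has an operator of dimension zero, so the spectral hypothesis of Theorem 3 cannot be dropped. It also has $\eta=0$. Leaving the class \eqref{form} is thus necessary for $\eta\ne0$, as shown in \cite{CHL}, but not sufficient.

\subsection{Fixed Points with Non-Zero Anomalous Dimension}\label{sec:nonzero}

Let $\eta\ne0$ be any value in the range \eqref{range}, and let $\xi=0$ or $1$. We introduce a positive auxiliary field $\mu(x)$ of dimension one, and set
\be
\Sigma_\mu(x,p)=i\slashed p\,\big(\mu(x)^2+\xi p^2\big)^{-\eta/2}\,,\qquad
h_k[\mu](x)=\tfrac12\tr\big\{\dot R_k,(\Sigma_\mu+R_k)^{-1}\big\}(x,x)\,.
\ee
By \eqref{G}, the vertices of $h_k$ about any constant $\mu$ are smooth in the momenta. With a constant $b$, we define
\be\label{comp}
\cG_k[B]=\ext_\mu\big\{-\Tr\Sigma_\mu B+\Phi_k[\mu]\big\}\,,\qquad
\Phi_k[\mu]=\int_x\left[b\,\mu^d+\int_k^{\mu(x)}\frac{dk'}{k'}\,h_{k'}[\mu](x)\right].
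\ee
At the stationary point, $\Sigma_k[B]=\Sigma_\mu$ and $\partial_t\cG_k=-\int_xh_k$, which is the flow \eqref{flow}. The functional is also scale covariant. It is therefore a fixed point, provided that a non-degenerate stationary point exists.

For constant $\mu$, write $\Phi_k=k^d\int_xf(\mu/k)$. Then $f(1)=b$ and
\be\label{feq}
d\,f(\mu)-\mu f'(\mu)=-h_1(\mu)\,,\qquad
h_1(\mu)=d_\gamma\int_q\frac{\dot\chi_k}{q^2(\mu^2+\xi q^2)^{-\eta/2}+\chi_k}\bigg|_{k=1}\,.
\ee
The choice $b=-h_1(1)/d$ gives $f'(1)=0$, so that $\mu=k$ is stationary at $B=0$. Differentiating \eqref{feq} gives $f''(1)=h_1'(1)$, which is non-zero and has the sign of $\eta$. By the implicit function theorem, all vertices exist and are quasi-local for small $B$. The two values of $\xi$ behave differently.

\begin{itemize}
\item[(a)] {\it Power-law propagators, $\xi=1$}\\
At vanishing field, $\Sigma_k=i\slashed p\,(k^2+p^2)^{-\eta/2}$. Condition (R2) holds, and the inverse propagator tends to $i\slashed p\,|p|^{-\eta}$ as $k\to0$. Every $\eta$ is thus realised by a fixed point which is quasi-local to all orders in the vertex expansion. Regularity at vanishing field does not constrain $\eta$. By Theorem 1, these solutions violate (R1) at finite field, unless $\eta$ is a negative even integer.

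\item[(b)] {\it Global solutions, $\xi=0$ and $\eta<0$}\\
Here $\Sigma=i\slashed p\,z$ with $z=\mu^{-\eta}$, and the action is a functional of the kinetic bilinear $K=-\int_q\tr(i\slashed qB)$. With $r=\chi(q^2)/q^2$, the solution of \eqref{feq} is $f=b'z^{-d/\eta}-d_\gamma\int_q\ln(1+r/z)$, where $b'$ is fixed by stationarity at $z=1$. In a homogeneous background at $k=1$, the stationarity condition is
\be
K=E(1)\,z^{-1-d/\eta}-E(z)\,,\qquad E(z)=d_\gamma\int_q\frac{r}{z(z+r)}\,.
\ee
The exponent $-1-d/\eta$ is positive, and $E$ decreases from $\infty$ to $0$. Hence $z\mapsto K$ is an analytic bijection from $(0,\infty)$ to the real line, with positive derivative, and (R1) holds. We obtain a line of global fixed points with $1-d<\eta<0$. They violate (R2), since the kinetic term $k^{-\eta}\,i\slashed p$ disappears as $k\to0$.
\end{itemize}
Neither hypothesis of Theorem 1 can therefore be omitted.

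\subsection{Scalar Theories}

For $O(N)$ scalars, let $B(x,y)=\phi_i(x)\phi_i(y)/N$, $\delta\cG_k=\frac12\Tr\Sigma_k\delta B$ and $R_k=\chi_k$. The large-$N$ flow is $\partial_t\cG_k=\frac12\Tr G_k\dot R_k$, and \eqref{transport}--\eqref{cons} are unchanged. The exponent $1-\eta$ in \eqref{fp} becomes $2-\eta$, the range \eqref{range} becomes $2-d<\eta<2$, and (R2) reads $\chi+\Sigma_0\ge c\,(1+|q|)^{2-\eta}$.

The characteristic \eqref{Bk} now obeys $0\le\tilde B_k(q)\le c^{-1}|q|^{\eta-2}\theta(1-|q|)$, which is integrable. The estimate \eqref{liouville} holds with $k^{2-\eta-n}$. It follows that $\Sigma_0$ is a rotation invariant polynomial of degree $2-\eta$, so that again $\eta\in\{0,-2,\ldots\}$. For $d\le4$, no regular fixed point has $\eta\ne0$. This answers the question raised in \cite{MT,PV} for the untruncated flow.

\section{\bf Discussion and Conclusions}\label{sec:concl}

We have studied fermionic fixed points at large $N$ without restricting the interactions. The flow conserves the inverse propagator along its characteristics. The characteristic through vanishing field stays bounded in dimensionless variables, and it relates the propagator at any momentum to its behaviour at small momenta in other backgrounds. Quasi-locality in those backgrounds then forces the inverse propagator to be a polynomial, and the higher vertices at the endpoint to be polynomials in the relative momenta. This quantises $\eta$, and reduces an arbitrary bilocal interaction to the Legendre transform \eqref{main}.

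For regular fixed points with $\eta\geq 0$ and positive scaling dimensions, the class of actions studied by Cresswell-Hogg and Litim is therefore exhaustive. Their results on the exactness of the local potential approximation apply to all such fixed points. Anomalous dimensions other than $0,-2,\ldots$ do occur at infinite $N$, but only with a loss of regularity at finite field or with a kinetic term that violates (R2).

Our results have three limitations. First, the converse part of Theorem 2 holds order by order. We have verified global regularity in examples, but have not determined for which couplings $W$ it holds in general. It is known to restrict the six-fermion coupling \cite{CHLline}. Second, the proofs use the smooth, compactly supported regulators \eqref{reg}. Third, we have taken the conventional large-$N$ limit of vector models. Fixed points with cusps, for which nominally subleading terms contribute \cite{YD}, are not covered. It would be interesting to determine which members of the three-dimensional families survive at order $1/N$.

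\appendix

\section{\bf Polynomial Dependence on Relative Momenta}\label{app:poly}

In this appendix we prove the Lemma of Sec.~\ref{sec:class}. Perturbations of the characteristic $B_{*,k}$ need not stay bounded. We show that they grow at most as a power of $k$, which suffices.

\medskip{\bf Perturbed characteristics.} Fix $n$, Dirac matrices $X_j$, relative momenta $p_j$, and small total momenta $P_j$. At $k=1$, set
\be
B=B_*+\sum_{j=1}^n\epsilon_j\,X_j\,e^{iP_jx}\,\delta(q-p_j)\,,
\ee
with commuting parameters obeying $\epsilon_j^2=0$. For a non-empty subset $I\subset\{1,\ldots,n\}$, let $b_I$ and $\Sigma_I$ be the coefficients of $\prod_{j\in I}\epsilon_j$ in $B_k$ and $\Sigma_k[B_k]$, with the plane wave removed.

Equation \eqref{char} becomes a triangular system. Each $b_I$ is a finite measure in $q$ which obeys a linear equation with locally bounded coefficients, and with a source built from proper subsets of $I$. The solution exists for all $k\ge1$. By the derivatives of \eqref{transport}, each $\Sigma_I(p)$ is independent of $k$. At $k=1$ and for $I=\{1,\ldots,n\}$, it is the $(n+1)$-th vertex contracted with the $X_j$, up to a constant factor.

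\medskip{\bf Growth estimate.} The measures $b_I$ are supported in $|q|\le\max(\max_j|p_j|,\,k+\sum_j|P_j|)$. Beyond some RG time $t_0$, all dimensionless relative momenta therefore lie in the ball of radius two. The dimensionless total momenta $P_j/k$ only decrease. Define
\be
\beta_I(t)=\|\tilde b_I\|=k^{1-d}\|b_I\|\,,\qquad Q_I=\sum_{\pi}\prod_{I'\in\pi}\beta_{I'}\,,
\ee
where $\|\cdot\|$ is the total variation and $\pi$ runs over the partitions of $I$.

The dimensionless function $\tilde\Sigma_I(p)=k^{-1}\Sigma_I(kp)$ is a sum of vertices at $B_*$ contracted with the $\tilde b_{I'}$. Condition (R1) thus gives
\be\label{SigI}
\sup_{|p|\le2}|\partial_p^l\tilde\Sigma_I(p)|\le C_l\,Q_I\,.
\ee
The coefficient of $\prod_{j\in I}\epsilon_j$ in $G_k\dot R_kG_k$ is a sum of products of factors $\Sigma_{I'}$, propagators $G_0$, and one factor $G_0\dot R_kG_0$. In dimensionless variables, $G_0$ is bounded, and $G_0\dot R_kG_0$ is bounded and supported in the unit ball. The norm of this coefficient is hence at most $CQ_I$. The constant $C$ depends on $n$, but not on the $X_j$, $p_j$ or $P_j$. Since the factor $k^{1-d}$ decreases with $t$, integrating \eqref{char} gives
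\be
\beta_I(t)\le\beta_I(t_0)+C\int_{t_0}^tdt'\,Q_I(t')\,.
\ee

\medskip{\bf Proof by induction.} Fix $\kappa>C$. We claim that $\beta_I=O(k^{\kappa|I|})$. For $|I|=1$ we have $Q_I=\beta_I$, and the claim is Gronwall's inequality. For $|I|>1$, the difference $Q_I-\beta_I$ involves only proper subsets, and is $O(k^{\kappa|I|})$ by induction. Since $\kappa|I|>C$, Gronwall's inequality gives the claim again.

Inserting this in \eqref{SigI} for $I=\{1,\ldots,n\}$, we obtain at any fixed $p$
\be
|\partial_p^l\Sigma_I(p)|=k^{1-l}\,|(\partial^l\tilde\Sigma_I)(p/k)|=O\big(k^{1-l+\kappa n}\big)\,.
\ee
The left-hand side is independent of $k$, so it vanishes for $l>1+\kappa n$. The vertex is thus a polynomial in $p$, with a degree bounded independently of all other momenta. By symmetry, the same holds for each relative momentum, and the vertex is a polynomial in all of them jointly.

\medskip{\bf The space $\cU$.} For $n=1$ and $P_1=0$, the polynomials $\Sigma_{\{1\}}(p)$ span $\cU$. Their degree is bounded, so $\cU$ is finite-dimensional. The function $k^{-1}\Sigma_{\{1\}}(kp)$ is the second vertex applied to $\tilde b_{\{1\}}$, and hence also lies in $\cU$. Thus $\cU$ is invariant under $p\to kp$ for all $k\ge1$. It therefore contains the homogeneous components of each of its elements, which completes the proof.

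\end{document}
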